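\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{Sim}}
\newcommand{\Kone}{\mathrm{K}_1}
\newcommand{\SK}{\mathrm{SK}_1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
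\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title[The isomorphism problem]{The isomorphism problem for some groups of local similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
FSS (finite similarity structure) groups, introduced by Hughes, are groups of local similarities of compact ultrametric spaces. They include Thompson's group $V$ and the Nekrashevych--R\"over groups $V_d(H)$ with $H$ finite.

Farley and Hughes began the study of their isomorphism types. We classify all FSS groups that act minimally and have finitely many classes of balls. The complete invariant is a refined simple homotopy type of a matrix of bisets, and there is an algorithm that decides whether two such groups are isomorphic. We then make the answer explicit for transitive permutation groups $H$: the group $V_d(H)$ determines, and is determined by, the set $H$ with the two-sided action of a point stabilizer. Finally, we answer a question of Farley and Hughes by exhibiting an FSS group that is not a braided diagram group.
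\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite similarity structure $\sm$ on a compact ultrametric space $X$ singles out finitely many similarities between any two balls. The homeomorphisms of $X$ that are pieced together from these similarities form the \emph{FSS group} $\Gamma(\sm)$. These groups were introduced by Hughes \cite{Hug}. Among them are the Higman--Thompson groups, the topological full groups of irreducible one-sided shifts of finite type \cite{Mat}, and the Nekrashevych--R\"over groups $V_d(H)$ of finite self-similar groups $H$ \cite{Nek}. The definitions are recalled in Section~\ref{sec:review}.

Farley and Hughes \cite{FH} proved that many FSS groups have type $F_\infty$, and they took up the problem of telling these groups apart. For permutation groups $H\le\Sigma_d$, they separated some of the groups $V_d(H)$ by their groups of germs, and noted that this left many cases undecided. Bleak, Donoven and Jonu\v{s}as \cite{BDJ} then found unexpected isomorphisms; for instance, $V_d(H)\cong V_d$ whenever $H$ acts freely. Even for this family, the classification has remained open (see \cite{Aro}).

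We solve the isomorphism problem for a much larger class. Say that $\sm$ has \emph{finite type} if there are only finitely many $\sm$-equivalence classes of balls, and that it is \emph{minimal} if every orbit of $\Gamma(\sm)$ is dense. A structure of finite type is described by a finite matrix of bisets over finite groups, which we call its \emph{pointed system}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\sm$ and $\sm'$ be minimal finite similarity structures of finite type on infinite compact ultrametric spaces. The following are equivalent.
\begin{enumerate}
\item The groups $\Gamma(\sm)$ and $\Gamma(\sm')$ are isomorphic.
\item The two pointed systems are flow equivalent.
\item Normal forms of the two pointed systems are algebraically equivalent.
\end{enumerate}
There is an algorithm that, given the two pointed systems, decides whether these conditions hold.
\end{theorem}

The proof occupies Sections~\ref{sec:review}--\ref{sec:classification}. Flow equivalence (Definition~\ref{def:flow}) is generated by one elementary move. Algebraic equivalence of $E$ and $E'$ (Definitions~\ref{def:alg} and~\ref{def:place}) asks for a chain homotopy equivalence between $I-E$ and $I-E'$ that has zero Whitehead torsion and is the identity modulo a certain ideal. We do not assume that the groupoids of germs are Hausdorff.

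Here is an outline. By Rubin's theorem, an isomorphism of groups gives two trees of balls on one Cantor set. We pass from one tree to the other by finitely many moves, and each move is a simple homotopy equivalence. The main difficulty is the converse, since an algebraic equivalence involves bisets with negative coefficients. We first show that signs can be ignored in a certain ideal. We then realize the equivalence by moves, one layer of a filtration at a time. The algorithm comes from the theory of arithmetic groups.

When all of the finite groups are trivial, the theorem is known. The Higman--Thompson groups were classified by Higman \cite{Hig} and Pardo \cite{Par}, and the full groups of irreducible shifts of finite type by Matsumoto and Matui \cite{MM,Mat}, using the work of Franks \cite{Fra}. The passage from groupoids to flow equivalence for reducible shifts is due to Carlsen, Eilers, Ortega and Restorff \cite{CEOR}. Flow equivalence was reduced to matrix equivalence by Boyle and Huang \cite{Boy,BH}, and Boyle and Steinberg \cite{BSt} deduced its decidability from the algorithms of Grunewald and Segal \cite{GS}. For shifts with a \emph{free} action of a finite group, the reduction to algebra is due to Boyle and Sullivan \cite{BSu} and to Boyle, Carlsen and Eilers \cite{BCE}. We follow the overall plan of these papers, but do not use their theorems. The new feature is that the finite groups have fixed points. Each finite subgroup has a shift of fixed points, which may be reducible even when $\sm$ is minimal, and all of these nested shifts must be matched at once.

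In Section~\ref{sec:NR}, we return to the groups $V_d(H)$ with $H\le\Sigma_d$. We show that $V_d(H)$ remembers the conjugation maps between subgroups of point stabilizers, together with the number of letters fixed by each such subgroup. For transitive groups this is a complete invariant, and it takes a simple form: $V_d(H)\cong V_{d'}(H')$ if and only if the point stabilizers can be identified so that $H$ and $H'$ become isomorphic bisets. For intransitive groups, the same data suffice as soon as a certain torsion class vanishes. We do not know whether that class can be non-zero, but the algorithm applies in either case.

In Section~\ref{sec:diagram}, we give a short argument that some FSS groups are not braided diagram groups. This question was left open in \cite{FH}.

\section{Groups defined by finite similarity structures}\label{sec:review}

\subsection*{Finite similarity structures and systems}

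\begin{definition}[\cite{Hug}]
A \emph{finite similarity structure} on a compact ultrametric space $X$ consists of finite sets $\sm(B_1,B_2)$ of surjective similarities, one set for each pair of balls. These sets must contain the identities and be closed under inverses, compositions, and restrictions to sub-balls. Two balls are \emph{equivalent} if $\sm(B_1,B_2)\neq\emptyset$. The group $\Gamma(\sm)$ consists of the homeomorphisms of $X$ that agree near each point with a member of $\sm$.
\end{definition}

If $\sm$ is minimal and $X$ is infinite, then $X$ has no isolated points.

Let $K$ and $L$ be finite groups. A \emph{$(K,L)$-biset} is a finite set with commuting actions of $K$ on the left and $L$ on the right, \emph{the right action being free}. For an element $p$, put $Q_p=\{k\in K\mid kp\in pL\}$ and define $\phi_p\colon Q_p\to L$ by $kp=p\phi_p(k)$. We write $[Q_p,\phi_p]$ for the isomorphism class of the orbit of $p$. Two pairs $(Q,\phi)$ give the same class exactly when they are conjugate under $K\times L$. The biset $[Q,\phi]$ is \emph{invertible} if $Q=K$ and $\phi$ is bijective.

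We treat a $(K,L)$-biset, up to isomorphism, as an arrow $K\to L$. Arrows are added by disjoint union and composed from left to right by $xy=x\times_Ly$. We write $x\le y$ if $y=x+z$ for some $z$. The orbits of a biset are its \emph{constituents}.

\begin{definition}
A \emph{system} $E$ consists of a finite list of \emph{vertices} $v$, finite groups $K_v$, and a $(K_v,K_w)$-biset $E_{vw}$ for all $v,w$. The elements of the entries of the matrix $E^n$ are \emph{paths of length $n$}, and paths of length $1$ are \emph{edges}. Here $E^0=I$ has diagonal entries $K_v$.
\end{definition}

The cosets $pK_w$ of the paths that start at $v$ form a rooted tree. Let $\Omega_v$ be its space of ends, and let $\Omega=\coprod_v\Omega_v$. A path $p$ of length $n$ from $v$ to $w$ defines an embedding $p\colon\Omega_w\to\Omega_v$, whose image is a \emph{cylinder of depth $n$}. The system is \emph{geometric} if each $\Omega_v$ is a Cantor set on which $K_v$ acts faithfully.

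A \emph{pseudogroup} will mean a collection of homeomorphisms between clopen subsets of a compact, totally disconnected space that contains the identity and is closed under inverses, composition, restriction and gluing. The paths of $E$ generate a pseudogroup $\cP_E$ on $\Omega$. Its members are the maps that locally have the form $qp^{-1}$ for paths $p,q$. Pseudogroups on $\Omega$ and $\Omega'$ are \emph{equivalent} if they are the restrictions of a pseudogroup on $\Omega\sqcup\Omega'$ all of whose orbits meet both $\Omega$ and $\Omega'$. This is the usual equivalence relation on pseudogroups.

\begin{example}\label{ex:system}
Let $\sm$ have finite type, and suppose that $X$ has no isolated points. Choose a ball $B_v$ in each equivalence class, with $B_o=X$. Let $K_v=\sm(B_v,B_v)$, and let $E_{vw}$ consist of the members of $\sm$ that map $B_w$ onto a maximal proper sub-ball of $B_v$. Then $E$ is geometric, $\Omega_v=B_v$, and $\Gamma(\sm)$ consists of the members of $\cP_E$ that map $\Omega_o$ onto itself.

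The \emph{pointed system} of $\sm$ is $E^\bullet=\mat{1}{r}{0}{E}$. Its new vertex $*$ has trivial group, one loop $\ell$, and the biset $r=K_o$ from $*$ to $o$. Thus $\Omega_*$ consists of a point $\infty$ and the copies $\ell^nrX$ of $X$, for $n\ge0$.
\end{example}

\begin{proposition}\label{prop:rubin}
Under the hypotheses of Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item $\Gamma(\sm)\cong\Gamma(\sm')$;
\item a homeomorphism $X\to X'$ conjugates the pseudogroup generated by $\sm$ to the one generated by $\sm'$;
\item the pseudogroups of the two pointed systems are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
A group of homeomorphisms is \emph{locally dense} if, for each point $x$ and each neighborhood $U$ of $x$, the orbit of $x$ under the elements supported in $U$ is somewhere dense. By Rubin's theorem \cite{Rub}, every isomorphism between locally dense groups of homeomorphisms of Cantor sets is induced by a homeomorphism. A germ of $\sm$ that takes $x$ to $y\ne x$ extends to an involution in $\Gamma(\sm)$ supported near $\{x,y\}$, and a germ that fixes $x$ is a product of two such germs. Hence $\Gamma(\sm)$ is locally dense and generates the same pseudogroup as $\sm$. So (1) and (2) are equivalent.

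Given (2), apply the homeomorphism to each copy of $X$ in $\Omega_*$. This conjugates the restrictions of the two pseudogroups to $\Omega_*$ and $\Omega'_*$. Every orbit meets these sets, so (3) holds.

Now assume (3). Only the points $\infty$ and $\infty'$ have non-dense orbits, so some member $g$ of the common pseudogroup takes $\infty$ to $\infty'$. The group of germs at $\infty$ is infinite cyclic, and $\ell$ is its only contracting generator. Hence $g\ell=\ell'g$ on some $N=\ell^n\Omega_*$. Then $g$ maps $N\setminus\ell N$, which is a copy of $X$, onto $gN\setminus\ell'gN$. The latter set meets each set $\{\ell'^kr'x\mid k\ge0\}$, $x\in X'$, exactly once. Its projection to $X'$ is therefore a bijection in the pseudogroup. This gives (2).
\end{proof}

\subsection*{Flow equivalence}

The following relation is modeled on the moves of Williams \cite{Wil} and of Parry and Sullivan \cite{PS}.

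\begin{definition}\label{def:flow}
A \emph{contraction} replaces a system $\mat ABC0$ by $A+BC$. Its inverse is an \emph{expansion}. \emph{Flow equivalence}, written $\sim$, is the equivalence relation generated by contractions and isomorphisms of systems. A system is \emph{normal} if each diagonal entry has an invertible constituent.
\end{definition}

\begin{remark}\label{rem:easy}
The paths of $A+BC$ are exactly the paths of $\mat ABC0$ between the remaining vertices. Hence flow equivalent systems have equivalent pseudogroups.
\end{remark}

We extend matrices by zero without comment. A matrix $x$ is \emph{off-diagonal} if it goes from a sublist to a disjoint sublist. The matrix $I+x$ is then \emph{elementary}.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item $RS\sim SR$.
\item If $x\le E$ is off-diagonal, then $E\sim E-x+xE$ and $E\sim E-x+Ex$. These \emph{row} and \emph{column operations} multiply $I-E$ by $I+x$ on the left and right, respectively.
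\item If $D$ is nilpotent, then $\mat ABCD\sim A+B(I+D+D^2+\cdots)C$.
\item Every system is flow equivalent to a normal system, called a \emph{normal form}. A geometric system has a geometric normal form, which can be computed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both are contractions of $\mat 0RS0$.

(2) Write $x=x_0\pi$, where $\pi$ is the inclusion of the target sublist, so that $\pi x_0=0$. By (1), $E=(E-x,\,x_0)\col I\pi$ is equivalent to $\mat{E-x}{x_0}{\pi E}{0}$, which contracts to $E-x+xE$. The other case is symmetric.

(3) There is no closed path in $D$, so its vertices can be contracted one at a time.

(4) Suppose that $E_{vv}$ has no invertible constituent. Each constituent $[Q,\phi]$ factors through the proper subgroup $\phi(Q)$ of $K_v$. Use these factorizations to expand the system, so that the diagonal entry at $v$ becomes zero, and then contract $v$. This replaces $v$ by finitely many vertices with smaller groups, so the process terminates. The space of ends at each new vertex is $\Omega_v$, with the restricted action.
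\end{proof}

We always obtain normal forms by this procedure. It never removes a vertex whose diagonal entry has an invertible constituent, and it never decreases the entries between such vertices.

\section{The category of cells}\label{sec:cells}

Throughout this section, $\cP$ is a pseudogroup on a Cantor set.

\begin{definition}
A \emph{cell} is a pair $u=(U,K)$, where $U$ is a non-empty clopen set and $K$ is a finite group of homeomorphisms of $U$ belonging to $\cP$. Its \emph{order} is $|u|=|K|$. A \emph{basic morphism} $(U,K)\to(U',K')$ is a transitive $(K,K')$-biset $[Q,\phi]$ for which some $f\in\cP$ maps $U'$ into $U$ and satisfies
\[
kf=f\phi(k)\quad(k\in Q),\qquad kf(U')\cap f(U')=\emptyset\quad(k\in K\setminus Q).
\]
The morphisms of the \emph{category of cells} $\cC_\cP$ are the integer combinations of basic morphisms.
\end{definition}

The condition on $x=[Q,\phi]$ says that $x\times_{K'}U'$ embeds equivariantly in $U$ by means of $\cP$. So the constituents of a product of basic morphisms are basic, and $\cC_\cP$ is a category. Two cells are \emph{isomorphic} if there are mutually inverse basic morphisms between them. The invertible bisets that are basic morphisms $u\to u$ form a subgroup $W_u$ of the finite group $\mathrm{Out}(K)$.

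A basic morphism $x=[Q,\phi]$ into $(U',K')$ has an \emph{image factorization} $x=bc$ through the cell $(U',\phi(Q))$. Here $b$ is given by the surjection $\phi$, and $c$ by the inclusion of $\phi(Q)$ in $K'$. A full subcategory $\cC$ is \emph{closed} if it contains $(U,L)$ whenever it contains $(U,K)$ and $L\le K$.

A matrix over $\cC$ is \emph{positive} if all of its coefficients are non-negative. A \emph{system in $\cC$} is a positive square matrix indexed by a finite list of objects; repetitions are allowed. \emph{Flow equivalence in $\cC$} uses only such systems. If $\cC$ is closed, then Lemma~\ref{lem:moves} holds in $\cC$, with the same proof. A system in $\cC$ is \emph{full} if every basic morphism between two of its vertices occurs in the corresponding entry of some power of it.

For a geometric system $E$, let $\cC_E$ be the closed subcategory of $\cC_{\cP_E}$ on the finitely many cells $(\Omega_v,L)$ with $L\le K_v$. Then $E$ is a system in $\cC_E$.

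\begin{lemma}\label{lem:paths}
Let $E$ be normal and geometric. The basic morphisms from $(\Omega_v,L)$ to $(\Omega_w,L')$ are the bisets $[L\cap Q_p,\phi_p]$, where $p$ is a path from $v$ to $w$ with $\phi_p(L\cap Q_p)\le L'$. In particular, $E$ is full and $\cC_E$ can be computed.
\end{lemma}

\begin{proof}
Each of these bisets is basic, with $f=p$. Conversely, let $f$ witness that $[Q,\phi]$ is basic. Some power of an invertible constituent of $E_{ww}$ is the identity biset, so there is a closed path $c$ at $w$, of positive length, that commutes with $K_w$. The cylinders $c^j\Omega_w$ shrink to a point. Hence $fc^j$ is a path $p$ for large $j$. This path is again a witness, and faithfulness gives $Q=L\cap Q_p$ and $\phi=\phi_p|Q$. The finite set of constituents of the powers of $E$ is found by multiplying by $E$ until nothing new appears.
\end{proof}

An ideal $\cI$ of $\cC$ is \emph{based} if it is spanned by basic morphisms. An object \emph{vanishes modulo $\cI$} if its identity lies in $\cI$. For example, the basic morphisms $[Q,\phi]$ with $|\phi(Q)|\le n$ span a based ideal $\cL_n$. It consists of the morphisms that factor through lists of cells of order at most $n$.

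\begin{lemma}\label{lem:invariance}
Let $\cI$ be a based ideal. The following properties of a system $E$ are invariant under flow equivalence in $\cC$.
\begin{enumerate}
\item $E$ is nilpotent modulo $\cI$.
\item Modulo $\cI$, the coefficients of $\sum_{i\le n}E^i$ are $O(n)$.
\item For all large $i,j$ and all positive $x$, each constituent of $E^ixE^j$ occurs in a power of $E$.
\end{enumerate}
A normal system has property \textup{(3)} if and only if it is full.
\end{lemma}

\begin{proof}
Let $F=\mat ABC0$ and $E=A+BC$. As formal power series in $t$,
\[
(I-tF)^{-1}=\mat000I+\col I{tC}\,(I-tA-t^2BC)^{-1}\,(I,\;tB).
\]
So the terms of the powers of $F$ are those of the powers of $E$, with at most one extra factor at each end, and the exponents are distorted by a bounded factor. The three assertions follow. If $E$ is normal, then $E^i\ge I$ for arbitrarily large $i$, which gives the last statement.
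\end{proof}

\begin{corollary}\label{cor:nilpotent}
Let $\cC$ be closed and let $\cI$ be a based ideal.
\begin{enumerate}
\item If a system is nilpotent modulo $\cI$, then the vertices of its normal forms vanish modulo $\cI$.
\item Suppose that $\cC$ has finitely many objects, and that each object vanishing modulo $\cI$ also vanishes modulo the based ideal $\cI'$. Then some power of $\cI$ lies in $\cI'$.
\end{enumerate}
\end{corollary}

\begin{proof}
A normal form is nilpotent modulo $\cI$ and has arbitrarily large powers that are $\ge I$. This proves (1). For (2), let $D$ be the sum of all basic morphisms in $\cI$, viewed as a system on the list of all objects. By (1), a normal form of $D$ lies in $\cI'$. So $D$ is nilpotent modulo $\cI'$.
\end{proof}

\begin{definition}\label{def:R}
Let $E$ be normal and full. Write $E=\theta+E_1$, where $\theta$ is a diagonal matrix of invertible bisets $\theta_v$ and $E_1$ is positive. Let $\cR_E$ be the smallest based ideal containing the entries of $E_1$. An object is \emph{branching} if it vanishes modulo $\cR_E$. A vertex of $E$ that is not branching is \emph{cyclic}.
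\end{definition}

\begin{remark}\label{rem:R}
Since $E^n\ge\sum_{i<n}\theta^iE_1\theta^{n-1-i}$, the ideal $\cR_E$ is the smallest based ideal for which Lemma~\ref{lem:invariance}(2) holds. Thus it does not depend on $\theta$, and it is invariant under flow equivalence. By fullness, the only basic morphisms between vertices that lie outside $\cR_E$ are the powers of $\theta_v$ at the cyclic vertices $v$. In particular, distinct cyclic vertices are not isomorphic.
\end{remark}

\section{From pseudogroups to flow equivalence}\label{sec:flow}

Throughout this section, $E$ and $E'$ are normal geometric systems, and $\cP$ is a pseudogroup on $Z=\Omega\sqcup\Omega'$ that makes $\cP_E$ and $\cP_{E'}$ equivalent. The goal is the following result.

\begin{theorem}\label{thm:flow}
The systems $E$ and $E'$ are flow equivalent in $\cC_\cP$.
\end{theorem}

By compactness, $Z$ can be partitioned into finitely many sets $f(\Omega_v)$ with $f\in\cP$. We choose such a partition, using the identity maps of the $\Omega_v$ on $\Omega$. A \emph{chart} is a map $fp$, where $f$ is one of the chosen maps and $p$ is a path. The images of the charts form a forest $\cT$, whose members we call \emph{balls}. Every ball has at least two children, because $E$ is normal and $\Omega$ has no isolated points. The maps $g_2g_1^{-1}$, for charts $g_1,g_2$ with the same domain, form a groupoid $\cS$, and each member of $\cP$ is locally in $\cS$. Define $\cT'$ and $\cS'$ in the same way from $E'$.

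Write $b^{(k)}$ for the $k$th ancestor of a ball $b$. Let $\cS^{(k)}\subseteq\cS$ consist of the identities and of the maps $b\to c$ that extend to members $b^{(k)}\to c^{(k)}$ of $\cS$. This groupoid has finitely many isomorphism classes.

We will describe systems without choosing coordinates. Consider groupoids whose objects carry non-empty clopen subsets of $Z$ and whose morphisms are members of $\cP$ between these subsets. We require finitely many isomorphism classes and finite automorphism groups. A \emph{rule} from one such groupoid to another partitions each object of the first into finitely many objects of the second, in such a way that morphisms restrict to morphisms between the pieces. After a choice of representatives, a rule gives a positive matrix over $\cC_\cP$, as in Example~\ref{ex:system}. Composition of rules corresponds to multiplication of matrices. For example, $E$ is the \emph{children rule} on $\cS$, which partitions each ball into its children.

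\begin{lemma}\label{lem:recolor}
Let $\cS_0$ be a groupoid that is closed under restriction to children and satisfies $\cS^{(k)}\subseteq\cS_0\subseteq\cS$. The children rule on $\cS_0$ is flow equivalent to $E$.
\end{lemma}

\begin{proof}
Put $\cS_j=\cS_0\cap\cS^{(j)}$. Passing to children is a rule $R$ from $\cS_j$ to $\cS_{j+1}$, and the trivial partition is a rule $S$ from $\cS_{j+1}$ to $\cS_j$. The children rules on the two groupoids are $RS$ and $SR$. So the children rule on $\cS_0$ is flow equivalent to the one on $\cS_k=\cS^{(k)}$. The same applies to $\cS$ itself.
\end{proof}

\begin{lemma}\label{lem:local}
For each $j$ there is $k$ with the following property. Every $b\in\cT$ of depth at least $k$ lies in a $j$th descendant of a ball $e'\in\cT'$ such that $e'\subseteq b^{(k)}$, and such that every member of $\cS$ with domain $b^{(k)}$ restricts on $e'$ to a member of $\cS'$. The same is true with the two forests interchanged.
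\end{lemma}

\begin{proof}
The charts are products of finitely many maps: the chosen maps $f$, the edges, and the elements of the groups $K_v$. Call a ball of $\cT'$ \emph{small} if it lies in a cylinder of $\Omega$ of depth $m$. If $m$ is large, each of these finitely many maps restricts to a member of $\cS'$ on every small ball in its domain. Edges and group elements then take small balls to small balls, so every chart has the same property. Choose $k$ so that each cylinder of depth $k$ lies in a $j$th descendant of a small ball. Given $b$, let $g$ be a chart with image $b^{(k)}$, and let $e'$ be the image under $g$ of the small ball that corresponds to $g^{-1}b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
A \emph{pair} $(b,b')$ consists of balls $b\in\cT$ and $b'\in\cT'$ that meet; it carries the set $b\cap b'$. It is a \emph{left} pair if $b$ lies in a child of $b'$, a \emph{right} pair if $b'$ lies in a child of $b$, and a \emph{middle} pair otherwise. Let $A$ partition a pair by passing to the children of $b$, and let $B$ do so by passing to the children of $b'$. Empty pieces are discarded. Then $AB=BA$.

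\emph{Step 1: a finite band of pairs.} Call a pair \emph{close} if neither ball lies in an $n$th descendant of the other. Here $n$ is fixed, and exceeds the constants $k$ of Lemma~\ref{lem:local} for $j=1$. If a close pair $(b,b')$ is not a left pair, then its pieces under $A$ are close. Indeed, if a child of $b$ lay in an $n$th descendant of $b'$, the lemma would give a strictly larger ball of $\cT$ inside a child of $b'$, and this ball would contain $b$. Likewise, $B$ takes close pairs that are not right pairs to close pairs. Each ball belongs to finitely many close pairs, and middle pairs are close.

The \emph{height} of a middle pair $(b,b')$ is the number of middle pairs $(c,c')$ with $c\subseteq b$ and $c'\supseteq b'$. It is a positive integer. The pieces of a middle pair under $A$ are left pairs or middle pairs of smaller height. Its pieces under $B$ are right pairs or middle pairs of greater height.

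Let $k$ be given by Lemma~\ref{lem:local} for $j=n$. We make the close pairs into a groupoid $\cY$. Besides the identities, its morphisms $(b,b')\to(gb,gb')$ are the restrictions to $b\cap b'$ of the maps $g\in\cS$ with domain $b^{(k)}$. The ball $e'$ of the lemma contains every $b'$ that is close to $b$, and every $c'$ in the definition of height. So these morphisms make sense, commute with $A$ and $B$, and preserve the kind and the height of a pair. There are finitely many isomorphism classes, because this is true of $\cS^{(k)}$. In particular, the heights are bounded.

\emph{Step 2: interpolation.} Let $F_i$ be the rule on $\cY$ that applies $B$ to the left pairs and to the middle pairs of height at most $i$, and applies $A$ to all other pairs. The systems $F_{i-1}$ and $F_i$ differ only in the rows of height $i$. These rows are off-diagonal in both systems. The corresponding row operation turns them into $AB$ in the case of $F_{i-1}$, and into $BA$ in the case of $F_i$. Therefore $F_{i-1}\sim F_i$. It follows that $F_0\sim F_\infty$, where $F_\infty$ applies $A$ only to the right pairs.

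\emph{Step 3: the two ends.} The rule $F_0$ preserves the set of pairs with $b\subseteq b'$. It is nilpotent on the other pairs, since small balls of $\cT$ that meet $b'$ lie in $b'$. So we can delete these other pairs by Lemma~\ref{lem:moves}(3). The block of left pairs is also nilpotent, and we contract it. What remains is the children rule on the pairs $(b,\hat b)$, where $\hat b$ is the smallest ball of $\cT'$ containing $b$. The finitely many $b$ for which $\hat b$ does not exist can be added by Lemma~\ref{lem:moves}(3). The result is the children rule on $\cS^{(k)}$. By Lemma~\ref{lem:recolor}, $F_0\sim E$.

In the same way, $F_\infty$ is flow equivalent to the children rule on a subgroupoid of $\cS'$. This subgroupoid contains $\cS'^{(k')}$ for large $k'$, by Lemma~\ref{lem:local} with $j=k$ and the forests interchanged. Thus $F_\infty\sim E'$.
\end{proof}

\section{Whitehead torsion}\label{sec:torsion}

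Throughout this section, $\cC$ is a closed category of cells, and $\cC_{\le n}$ is its full subcategory of cells of order at most $n$.

The group $\Kone(\cC)$, written additively, is the direct limit of the abelianizations of the groups $\GL(\sX)$ of invertible matrices on lists $\sX$. By the Whitehead lemma, $[G]=0$ if and only if some $G\oplus I$ is a product of elementary matrices. Both $(I+BC)\oplus I$ and $I\oplus(I+CB)$ are obtained from $\mat I{-B}CI$ by elementary matrices with entries $\pm B$ and $\pm C$. So, when $I+BC$ is invertible,
\begin{equation}\label{eq:swap}
[I+BC]=[I+CB].
\end{equation}

The next lemma is analogous to the splitting of equivariant Whitehead groups (see \cite{Luc}).

\begin{lemma}\label{lem:K1}
The natural map $\bigoplus_u\Kone(\bz W_u)\to\Kone(\cC)$ is an isomorphism, where $u$ runs over the isomorphism classes of cells in $\cC$. The same holds with rational coefficients. In particular, an inclusion of closed categories is injective on $\Kone$.
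\end{lemma}

\begin{proof}
We may assume that $\cC=\cC_{\le n}$ and use induction on $n$. Let $\GL(\sX,\cL)$ be the group of invertible matrices congruent to $I$ modulo $\cL=\cL_{n-1}$. The invertible bisets between cells of order $n$ span a subcategory that maps isomorphically onto $\cC/\cL$. Hence $\GL(\sX)$ is the semidirect product of $\GL(\sX,\cL)$ and the group of invertible matrices over this subcategory. If there are invertible bisets $u\to u'$ and $u'\to u$ in $\cC$, then $u\cong u'$. So matrices over the subcategory are block triangular, and $\Kone(\cC/\cL)=\bigoplus_{|u|=n}\Kone(\bz W_u)$.

An element of $\GL(\sX,\cL)$ has the form $I+BC$, where $BC$ factors through $\cC_{\le n-1}$. We claim that
\[
\lambda(I+BC)=[I+CB]\in\Kone(\cC_{\le n-1})
\]
is well-defined. Let $C_0$ be the matrix of all inclusions $(U,L)\to(U,K)$, where $(U,K)$ is in $\sX$ and $|L|<n$. Every $C$ has the form $C'C_0$, and $[I+C'C_0B]=[I+C_0BC']$ in $\Kone(\cC_{\le n-1})$ by \eqref{eq:swap}. So we may assume that $C=C_0$.

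The inclusions satisfy two kinds of relations. The inclusion of $L'\le L$ factors through that of $L$, and the inclusions of conjugate subgroups differ by an isomorphism. Collect these relations in a matrix $R$ over $\cC_{\le n-1}$ with $RC_0=0$. Modulo multiples of $R$, any $B$ is a combination of bisets $[Q,\phi]$ with $\phi$ surjective, one for each conjugacy class of pairs $(Q,\phi)$. Multiplication by $C_0$ takes these to distinct basic morphisms. Thus $BC_0=B'C_0$ implies that $B'=B+B''R$ for some $B''$. Then $I+C_0B'=(I+C_0B''R)(I+C_0B)$, and $[I+C_0B''R]=[I+RC_0B'']=0$. This proves the claim.

The products $(I+BC_0)(I+B'C_0)$ and $(I+C_0B)(I+C_0B')$ both correspond to $B+B'+BC_0B'$, so $\lambda$ is a homomorphism. It is invariant under conjugation by $\GL(\sX)$ and under stabilization. It therefore extends over the semidirect product to a retraction $\Kone(\cC)\to\Kone(\cC_{\le n-1})$. Together with \eqref{eq:swap}, this gives $\Kone(\cC)=\Kone(\cC_{\le n-1})\oplus\Kone(\cC/\cL)$.
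\end{proof}

We identify a square matrix $E$, positive or not, with the two-term chain complex whose differential is $I-E$. Thus a \emph{map} $f\colon E\to E'$ is a pair $(f_1,f_0)$ with $(I-E)f_0=f_1(I-E')$. The null-homotopic maps are the pairs $\bigl((I-E)h,\,h(I-E')\bigr)$. An \emph{equivalence} is a chain homotopy equivalence. \emph{Padding} $E$ to $E\oplus0$ adds a contractible summand, so it does not affect homotopy classes of maps.

We write $f\equiv\id$ modulo $\cI$ if the two lists coincide after the objects that vanish modulo $\cI$ are deleted, and $f_0\equiv f_1\equiv I$ modulo $\cI$. After padding, we may then assume that the two lists are equal.

\begin{lemma}\label{lem:matrix}
Let $f\colon E\to E'$ be an equivalence of matrices on the same list $\sX$. Then $f$ is homotopic to an isomorphism $(G_1,G_0)\colon E\oplus0\to E'\oplus0$ on $\sX\oplus\sX$ with $[G_1]=0$. If $f\equiv\id$ modulo $\cI$, we can arrange that $G_0\equiv G_1\equiv I$ modulo $\cI$.
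\end{lemma}

\begin{proof}
Put $M=I-E$ and $M'=I-E'$. There are $g$ and $h$ with $f_1g=I+Mh$. This equation persists if we replace $(g,h)$ by $(g-M'h,\,h-f_0h)$. So if $f\equiv\id$, we may assume that $h\equiv0$ and $g\equiv I$. Let
\[
G_1=\begin{pmatrix}f_1&f_1g-I\\I&g\end{pmatrix}\begin{pmatrix}I&0\\-I&I\end{pmatrix},\qquad
G_0=\begin{pmatrix}f_0&h\\M'&g\end{pmatrix}\begin{pmatrix}I&0\\-M'&I\end{pmatrix}.
\]
The first factors form a map homotopic to $f$, and the second factors form a map homotopic to the identity. The first factor of $G_1$ equals $\mat I{f_1}0I\mat0{-I}I0\mat Ig0I$, so $G_1$ is a product of elementary matrices. Since $(G_1,G_0)$ is an equivalence, $G_0$ is also invertible.
\end{proof}

The \emph{torsion} of an equivalence $f$ is $\tau(f)=[G_0]-[G_1]$, where $(G_1,G_0)$ is any isomorphism that is homotopic to $f$ after padding. An automorphism homotopic to the identity has the form $(I+Mh,I+hM)$, so $\tau(f)$ is well-defined by \eqref{eq:swap}. It is additive under composition. We call $f$ \emph{simple} if $\tau(f)=0$.

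\begin{remark}\label{rem:maps}
Let $E=A+BC$ and $F=\mat ABC0$. Then $I-F=\mat I{-B}0I\mat{I-E}00I\mat I0{-C}I$. This gives simple equivalences
\[
\bigl((I,B),\,(I,0)\bigr)\colon E\to F,\qquad\bigl(\col I0,\,\col IC\bigr)\colon F\to E,
\]
which are homotopy inverse to each other. They are positive if $B$ and $C$ are. Composing two such maps shows that $(R,R)\colon RS\to SR$ is a simple equivalence.
\end{remark}

\begin{definition}\label{def:alg}
Two normal, full systems $E$ and $E'$ in $\cC$ are \emph{algebraically equivalent in $\cC$} if $\cR_E=\cR_{E'}$, they have the same cyclic vertices, and there is a simple equivalence $f\colon E\to E'$ with $f\equiv\id$ modulo $\cR_E$.
\end{definition}

This is an equivalence relation, since homotopies modulo an ideal can be lifted.

\begin{proposition}\label{prop:necessary}
Let $E$ and $E'$ be normal, full, and flow equivalent in $\cC$.
\begin{enumerate}
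\item Each vertex of $E'$ is isomorphic to a cell $(U,L)$, where $(U,K)$ is a vertex of $E$ and $L\le K$.
\item Isomorphism of cells gives a bijection between the cyclic vertices of $E$ and those of $E'$.
\item Once the cyclic vertices are identified, $E$ and $E'$ are algebraically equivalent in $\cC$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Remark~\ref{rem:R}, the two systems have the same ideal $\cR$.

(1) Let $w$ be a vertex of $E'$. Apply Lemma~\ref{lem:invariance}(1) to the based ideal generated by the identities of the vertices of $E$. This gives a vertex $v$ of $E$ and basic morphisms $y\colon w\to v$ and $z\colon v\to w$ with $\id_w\le yz$. Let $y=bc$ be the image factorization. Since $\id_w\le b(cz)$, the middle cell has order $|w|$. So $b$ is an invertible biset, and its inverse occurs in $cz$.

(2) Suppose that $w$ is cyclic. Since $\id_w\le y(zy)z$, some constituent of $zy$ lies outside $\cR$. It is a power of $\theta_v$, so $|v|\le|w|$, and hence $w\cong v$. The assertion now follows by symmetry and Remark~\ref{rem:R}.

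(3) By Remark~\ref{rem:maps}, there are positive simple equivalences $f\colon E\to E'$ and $g\colon E'\to E$ that are homotopy inverse. Modulo $\cR$, all of these matrices are diagonal, and their entries at a cyclic vertex lie in the group ring of the finite cyclic group $\langle\theta\rangle=\langle\theta'\rangle$. There $f_ig_i-1$ is a multiple of $1-\theta$. So $f_i$ is positive and has augmentation $1$; that is, it is a group element. We have $f_0+f_1\theta'=f_1+\theta f_0$. If $\theta\ne1$, this forces $f_0=f_1$, and if $\theta=1$, the group is trivial. Thus $f_0=f_1=\theta^j$, and the homotopy $1+\theta+\dots+\theta^{j-1}$ changes this map to the identity.
\end{proof}

\section{From algebraic equivalence to flow equivalence}\label{sec:positive}

Throughout this section, $\cC$ is a closed category of cells with finitely many objects, and $E$ and $E'$ are algebraically equivalent in $\cC$. We prove the main technical result of the paper.

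\begin{theorem}\label{thm:positive}
The systems $E$ and $E'$ are flow equivalent in $\cC$.
\end{theorem}

Let $\cR=\cR_E$, let $\sT$ be the list of all branching objects, and let $\cJ\subseteq\cR$ be the based ideal generated by their identities. Each basic morphism in $\cJ$ is a constituent of a positive product that passes through $\sT$. By Corollary~\ref{cor:nilpotent}, $\cR$ is nilpotent modulo $\cJ$.

A matrix is \emph{$\cJ$-positive} if it is positive modulo $\cJ$. Let $\sim_\cJ$ be the relation defined like flow equivalence, but with $\cJ$-positive matrices. Parts (1) and (2) of Lemma~\ref{lem:moves} hold for $\sim_\cJ$, with the same proofs. In particular, we may multiply $I-F$ on either side by a \emph{$\cJ$-elementary} matrix, that is, by an elementary matrix $I+x$ with $x$ in $\cJ$. We will show that $E\sim_\cJ E'$, and that this is enough.

\subsection*{Preparation}

The maps $x\mapsto\theta x$ and $x\mapsto x\theta$ permute the basic morphisms between cyclic vertices that lie in $\cR$ but not in $\cJ$. Call a $\cJ$-positive matrix \emph{saturated} if each orbit has a member with positive coefficient in it.

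\begin{lemma}\label{lem:prepare}
The system $E$ is flow equivalent to a saturated normal system that contains the vertices of $E$ and a copy of $\sT$, and whose diagonal block at $\sT$ is at least $3I$.
\end{lemma}

\begin{proof}
Let $\sX$ be the list of $E=\theta+E_1$. Let $\cD$ be the set of positive matrices $D$ on $\sX$ such that $E$ is flow equivalent to a system $F$ whose list contains $\sX$ and whose block at $\sX$ is at least $\theta+D$. Suppose that $x\le D$, and put $A=F-x$. Lemma~\ref{lem:moves}(1) and two row operations give
\[
F\sim\begin{pmatrix}A&x\\A&x\end{pmatrix}\sim\begin{pmatrix}A+xA+x^2A&x^3\\A&x\end{pmatrix}.
\]
So $D-x+x\theta+x^2\theta\in\cD$. By symmetry, $D-x+\theta x\in\cD$. Since $\theta$ has finite order, any part of $D$ may be multiplied on either side by any power of $\theta$. Applying the displayed move to the whole of $D\theta^i$, we find that $D+D\theta^iD\in\cD$ for all $i$.

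We start from $E_1\in\cD$ and iterate. It follows that $E_1+G\in\cD$ whenever $G$ is a sum of constituents of words in $\theta$ and $E_1$ that contain $E_1$ at least twice. By fullness, every basic morphism of $\cR$ between vertices of $E$ is a constituent of a word that contains $E_1$ at least once. So $E_1+G_0$ is saturated for some such $G_0$.

By the definition of $\sT$, there are positive matrices $B_0\colon\sX\to\sT$ and $C\colon\sT\to\sX$ with $CB_0\ge I$. They lie in $\cR$. Put $B=B_0CB_0$. Then $CB\ge I$, and $BC=(B_0C)^2$, so we may take $G=G_0+3BC$. The resulting system has the form $F'+3BC$ with $F'\ge\theta+E_1+G_0$. By Lemma~\ref{lem:moves}(1), it is flow equivalent to $\mat{F'}{3B}{CF'}{3CB}$. Now pass to a normal form.
\end{proof}

The new system is full by Lemma~\ref{lem:invariance}, and algebraically equivalent to $E$ by Proposition~\ref{prop:necessary}. \emph{From now on we assume that $E$ and $E'$ have been prepared in this way.}

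\subsection*{Signs in $\cJ$ can be ignored}

The auxiliary block $2I$ in the next proof plays a role similar to that of the Cuntz splice.

\begin{proposition}\label{prop:signs}
If $E\sim_\cJ E'$, then $E\sim E'$.
\end{proposition}

\begin{proof}
Let $N$ be a $\cJ$-positive matrix on a list $\sX$ that contains a copy of $\sT$. A \emph{model} of $N$ is a positive matrix
\[
P=\begin{pmatrix}A&B\\C&2I\end{pmatrix},\qquad A=N+BC,
\]
on $\sX\oplus\sT$, such that every basic morphism from $\sX$ to $\sT$ occurs in some $A^kB$, and every basic morphism from $\sT$ to $\sX$ occurs in some $CA^k$. We obtain a model whenever all the coefficients of $B$ and $C$ are large. We call these models \emph{large}; in them, $A$ has large coefficients on all of $\cJ$. Note that $I-P=\mat IB0I\mat{I-N}00{-I}\mat I0CI$, so $P\sim_\cJ N\oplus2I$.

\emph{Step 1: all models of $N$ are flow equivalent.} Consider, more generally, a positive matrix $P=\mat ABCD$ with $D\ge I$. For a basic morphism $z$ from $\sX$ to $\sT$, define $\rho P\ge P$ by $I-\rho P=(I+z)(I-P)$. We claim that $\rho P\sim P$ if $z\le A^kB$. For $k=0$, this is a row operation. For $k>0$, let $\kappa$ be the column operation given by the block $B$ of $P$. It can be applied to both $P$ and $\rho P$, it commutes with $\rho$, and $\kappa P=\mat A{AB}C{D+CB}$. By induction,
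\[
P\sim\kappa P\sim\rho\kappa P=\kappa\rho P\sim\rho P.
\]
When $P$ is a model, $\rho$ just replaces $B$ by $B+z$. So we can increase $B$ at will, and by symmetry also $C$. Any two models can be increased to a common one.

\emph{Step 2: row and column operations.} Suppose that $I-N'=(I+x)(I-N)$, where $x$ is a basic morphism in an off-diagonal position and $N-x$ is $\cJ$-positive. In a large model of $N$ we have $x\le A$. The row operation given by $x$ turns this model into a model of $N'$, with $(I+x)B$ in place of $B$. The same applies to columns. Now a $\cJ$-positive matrix $\mat{N_0}yx0$ is changed into $(N_0+yx)\oplus0$ by the row operation $y$ and the column operation $x$. These can be carried out one basic morphism at a time, with inverse operations for the negative coefficients. So these two matrices have flow equivalent models. The same is true of matrices related by $\cJ$-elementary operations.

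\emph{Step 3: padding.} Let $u$ be an object. Let $y$ be the sum of all basic morphisms from the copy of $\sT$ in $\sX$ to $u$, and let $x$ be the sum of all those in the other direction. In a large model of $N$ we have $yx\le A$. Expanding this term gives a model of $\mat{N-yx}yx0$, since the paths $xB$ and $Cy$ supply the morphisms required at $u$. By Step 2, the matrices $N$ and $N\oplus0$ have flow equivalent models.

Thus the class of the models is unchanged along any $\sim_\cJ$-chain in which all of the lists contain $\sT$.

\emph{Step 4: conclusion.} Let $\sX$ be the list of $E$. Let $\pi\colon\sT\to\sX$ and $\iota\colon\sX\to\sT$ be the inclusion and the projection, and put $A=E-2\iota\pi$. By Lemma~\ref{lem:moves}(1), $E\sim P=\mat A{2\iota}{\pi A}{2I}$. The system $A$ has the same constituents as $E$, so it is full. Hence $P$ is a model of a matrix $N$ on $\sX$, and $N\oplus2I\sim_\cJ E$. Define $P'$ and $N'$ in the same way from $E'$. The matrix $-I$ on $\sT\oplus\sT$ is a product of $\cJ$-elementary matrices. Therefore
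\[
N\sim_\cJ N\oplus2I\oplus2I\sim_\cJ E\oplus2I\sim_\cJ E'\oplus2I\sim_\cJ N'\oplus2I\oplus2I\sim_\cJ N',
\]
through lists that all contain $\sT$. So $P\sim P'$.
\end{proof}

\subsection*{Realizing the equivalence}

We need a version of the row and column operations that also applies to diagonal entries.

\begin{lemma}\label{lem:loop}
Let $\cI$ be a based ideal. Let $x$ be positive and nilpotent modulo $\cI$, and let $F-x$ be $\cJ$-positive. Then there are matrices $F^l\sim_\cJ F\sim_\cJ F^r$, whose additional vertices vanish modulo $\cI$, such that
\[
F^l\equiv(I-x)^{-1}(F-x),\qquad F^r\equiv(F-x)(I-x)^{-1}\pmod\cI.
\]
There are simple equivalences $F\to F^l$ and $F\to F^r$ that are congruent modulo $\cI$ to $(I-x,\,I)$ and $(I,\,(I-x)^{-1})$, respectively. They have homotopy inverses congruent to the inverses of these maps.
\end{lemma}

\begin{proof}
Let $\sX$ be the list of $F$, and put $A=F-x$ and $S=\col II$. Then $F=(A,x)S\sim_\cJ\widetilde F=\mat AxAx$, and $(S,S)\colon\widetilde F\to F$ is a simple equivalence. Apply to $\widetilde F$ the expansions and contractions that bring its lower right block $x$ to normal form, and call the result $F^l$. Its vertices outside the first copy of $\sX$ vanish modulo $\cI$, by Corollary~\ref{cor:nilpotent}(1).

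Let $f\colon F^l\to\widetilde F$ be the composite of the maps of Remark~\ref{rem:maps}. No vertex of the first copy of $\sX$ was contracted. So the rows of $f_0$ and the columns of $f_1$ indexed by this copy are those of the identity. Thus $f_0\equiv(I,0)$ and $f_1\equiv(I,b)$ modulo $\cI$, for some $b$. The equation $(I-F^l)f_0=f_1(I-\widetilde F)$ gives $b\equiv x(I-x)^{-1}$ and $F^l\equiv(I+b)A$. Hence the composite $F^l\to F$ is congruent to $((I-x)^{-1},I)$. Modulo $\cI$, a homotopy inverse is homotopic to $(I-x,I)$, and we can lift the homotopy. For $F^r$, argue in the same way with $\mat AAxx$.
\end{proof}

We call these the \emph{left} and \emph{right moves} at $x$. For a based ideal $\cI$, consider the statement
\begin{itemize}
\item[$(*_\cI)$] there are $F\sim_\cJ E$, $F'\sim_\cJ E'$ and a simple equivalence $f\colon F\to F'$ with $f\equiv\id$ modulo $\cI$.
\end{itemize}
We are given $(*_\cR)$, and $(*_0)$ says that $E\sim_\cJ E'$. Write $f_1=I-a$ and $f_0=I+b$ on the common vertices. To first order, a left move on $F$ at $x$ subtracts $x$ from $a$, and a right move on $F$ subtracts $x$ from $b$. The same moves on $F'$ add $x$ to $a$ and $b$, respectively.

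\begin{lemma}\label{lem:stage1}
The statement $(*_\cJ)$ holds.
\end{lemma}

\begin{proof}
Let $\cR_k$ be the smallest based ideal containing $\cR^k$ and $\cJ$. Then $\cR_1=\cR$, and $\cR_k=\cJ$ for large $k$. We prove $(*_{\cR_k})$ by induction, keeping $F$ and $F'$ saturated. Assume it for $k$. Only the cyclic vertices survive modulo $\cR_{k+1}$, and the equation $(I-F)f_0=f_1(I-F')$ becomes
\begin{equation}\label{eq:boundary}
F'-F\equiv a(\theta-I)+(\theta-I)b\pmod{\cR_{k+1}}.
\end{equation}

Let $\Delta$ be the directed graph whose nodes are the basic morphisms between cyclic vertices that lie in $\cR_k$ but not in $\cR_{k+1}$. It has an arc $x\to x\theta$ and an arc $x\to\theta x$ for each node $x$. Each component of $\Delta$ has an Euler circuit. We regard the coefficients of $F$ and $F'$ as numbers of tokens on the nodes. By saturation, each component carries tokens of both kinds. By \eqref{eq:boundary}, the pair $(a,b)$ is an integer $1$-chain on $\Delta$ whose boundary is $F'-F$.

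If $F$ has a token at $x$, we can apply Lemma~\ref{lem:loop} with $\cI=\cJ$. We have $F^l\ge F-x+x\theta$ modulo $\cJ$, with equality modulo $\cR_{k+1}$, and similarly for $F^r$. So we can move a token along any arc. This preserves saturation, and it subtracts the arc from $(a,b)$. Moving a token of $F'$ adds the arc instead.

First move tokens of $F'$ around Euler circuits until $(a,b)$ is strictly positive on every arc. Consider one component, with each arc repeated according to $(a,b)$. Add a new node, with an arc to each token of $F$ and an arc from each token of $F'$. The resulting graph is connected and balanced, so it has an Euler circuit. This circuit divides $(a,b)$ into paths, one starting at each token of $F$. Moving the tokens along these paths gives $a\equiv b\equiv0$ modulo $\cR_{k+1}$.
\end{proof}

Let $\cN_n$ be spanned by the basic morphisms $x\in\cL_n$ such that no cell of order $n$ vanishes modulo the based ideal generated by $x$. This is a based ideal, and $\cL_{n-1}\subseteq\cN_n\subseteq\cL_n$. In $\cC_{\le n}$, the basic morphisms outside $\cN_n$ are precisely the isomorphisms between cells of order $n$. The torsion is used in the next lemma.

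\begin{lemma}\label{lem:stage2}
The statement $(*_{\cJ\cap\cL_n})$ implies $(*_{\cJ\cap\cN_n})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matrix}, we may assume that $f$ is an isomorphism $(G_1,G_0)$, that both $G_i$ are congruent to $I$ modulo $\cJ\cap\cL_n$, and that $[G_1]=0$. Since $f$ is simple, $[G_0]=0$ as well. We claim that, after padding, each $G_i$ is congruent modulo $\cJ\cap\cN_n$ to a product $H_i$ of $\cJ$-elementary matrices. The lemma then follows on replacing $I-F$ by $H_1^{-1}(I-F)H_0$ and $f$ by $(H_1^{-1}G_1,H_0^{-1}G_0)$.

Let $G$ be either of the two matrices. Write $G-I=\sum\pm x_i$, with basic morphisms $x_i\in\cJ\cap\cL_n$. The image factorizations $x_i=b_ic_i$, through cells $u_i$, give a factorization $G=I+BC$ through the list of the $u_i$. By \eqref{eq:swap} and Lemma~\ref{lem:K1}, the class of $I+CB$ is zero in $\Kone(\cC_{\le n})$. So it is also zero in
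\[
\Kone(\cC_{\le n}/\cN_n)=\bigoplus_{|u|=n}\Kone(\bz W_u).
\]

Suppose that $x_i\in\cN_n$. Then row $i$ or column $i$ of $CB$ lies in $\cN_n$. Otherwise some $c_jb_i$ and some $c_ib_k$ would contain isomorphisms between cells of order $n$, and so would $c_jx_ib_k$. We may therefore discard these indices without changing the class above. We then have $G\equiv I+BC$ modulo $\cJ\cap\cN_n$.

For each remaining index, $\id_t\le yb_ic_iz$ for some cell $t$ of order $n$ and some positive $y,z$. It follows that $\id_t\in\cJ$ and $u_i\cong t$. So all morphisms into or out of the remaining $u_i$ lie in $\cJ$. Modulo $\cJ\cap\cN_n$, the matrix $I+CB$ is therefore stably a product of $\cJ$-elementary matrices. By the proof of \eqref{eq:swap}, the same is true of $I+BC$.
\end{proof}

\begin{lemma}\label{lem:stage3}
The statement $(*_{\cJ\cap\cN_n})$ implies $(*_{\cJ\cap\cL_{n-1}})$.
\end{lemma}

\begin{proof}
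By Corollary~\ref{cor:nilpotent}(2), the first ideal is nilpotent modulo the second. So it suffices to pass from $(*_\cI)$ to $(*_{\cI'})$ for based ideals with $\cI^2\subseteq\cI'\subseteq\cI\subseteq\cJ$. The same objects vanish modulo $\cI$ and $\cI'$. Write $a=a_+-a_-$ and $b=b_+-b_-$, with positive $a_\pm,b_\pm$ in $\cI$. These matrices lie in $\cJ$, and their squares lie in $\cI'$. Hence Lemma~\ref{lem:loop} applies to each of them, with the ideal $\cI'$. Make the left move at $a_+$ and the right move at $b_+$ on $F$. Make the left move at $a_-$ and the right move at $b_-$ on $F'$. The resulting equivalence is the identity modulo $\cI'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We have $\cJ\subseteq\cL_n$ for large $n$, and $\cL_0=0$. So Lemmas~\ref{lem:stage1}--\ref{lem:stage3} give $(*_0)$. Now apply Proposition~\ref{prop:signs}.
\end{proof}

\section{The classification and the algorithm}\label{sec:classification}

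\begin{definition}\label{def:place}
Let $E$ and $E'$ be normal geometric systems. A \emph{placement} of $E'$ assigns to each vertex $w$ an object $(\Omega_v,L)$ of $\cC_E$ and an isomorphism $K'_w\to L$, in such a way that $E'$ becomes a full system in $\cC_E$. We say that $E$ and $E'$ are \emph{algebraically equivalent} if some placement of $E'$ is algebraically equivalent to $E$ in $\cC_E$.
\end{definition}

Minimality is not needed in the following theorem.

\begin{theorem}\label{thm:classification}
For normal geometric systems $E$ and $E'$, the following are equivalent:
\begin{enumerate}
\item $\cP_E$ and $\cP_{E'}$ are equivalent;
\item $E$ and $E'$ are flow equivalent;
\item $E$ and $E'$ are algebraically equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:positive} shows that (3) implies (2), and Remark~\ref{rem:easy} shows that (2) implies (1). Assume (1). By Theorem~\ref{thm:flow}, the systems are flow equivalent in a category $\cC_\cP$ that contains $\cC_E$ and $\cC_{E'}$ as closed subcategories. They are full by Lemma~\ref{lem:paths}. By Proposition~\ref{prop:necessary}, we can replace the vertices of $E'$ by isomorphic objects of $\cC_E$, and the two systems then become algebraically equivalent in $\cC_\cP$. The equivalence lies in the full subcategory $\cC_E$, and it is simple there by Lemma~\ref{lem:K1}.
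\end{proof}

We need three known results for the algorithm.
\begin{itemize}
\item[(a)] Let $\mathbf G$ be an explicitly given linear algebraic group over $\bq$, with an explicitly given rational action on a vector space. One can decide whether two rational vectors lie in the same orbit of $\mathbf G(\bz)$, and if so find an element taking one to the other. One can also compute a finite generating set of $\mathbf G(\bz)$. See \cite[Algorithms A and B]{GS}.
\item[(b)] One can compute a finite presentation, with explicit generators, of the unit group of an order in a finite-dimensional semisimple $\bq$-algebra \cite{BCNS}. (That paper gives the details for simple algebras. In general the unit group is an explicit subgroup of finite index in a product of such groups, and the Reidemeister--Schreier method applies.)
\item[(c)] For a finite group $W$, the group $\Kone(\bz W)$ is the abelianization of $\GL_3(\bz W)$. This is the stability theorem for $\Kone$ \cite{Bas,Vas}, since $\bz W$ has stable rank at most $2$.
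\end{itemize}

\begin{proposition}\label{prop:algorithm}
There is an algorithm that decides whether two normal geometric systems are algebraically equivalent.
\end{proposition}

\begin{proof}
Compute $\cC=\cC_E$ and $\cR=\cR_E$. By (b), (c) and Lemma~\ref{lem:K1}, we can compute a finite presentation of the abelian group $\Kone(\cC)$, with explicit matrices as generators. We can also express the class of any invertible matrix in these generators: search for a stable factorization into the generators, their inverses, and elementary matrices.

There are finitely many placements of $E'$. Keep those that have the same ideal $\cR$ and the same cyclic vertices as $E$, and fix one of them. Pad the two systems with branching objects so that they have the same list $\sX$. Put $M=(I-E)\oplus I$ and $M'=(I-E')\oplus I$ on $\sX\oplus\sX$. By Lemma~\ref{lem:matrix}, we must decide whether there are invertible matrices $G_0,G_1$, congruent to $I$ modulo $\cR$, with
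\[
G_1^{-1}MG_0=M'\qquad\text{and}\qquad[G_0]=[G_1].
\]

The ring $\Lambda$ of matrices on $\sX\oplus\sX$ is free of finite rank over $\bz$, and $\cR\cap\Lambda$ is spanned by part of a basis. In the regular representation of $\Lambda$, the pairs of units congruent to $I$ modulo $\cR$ are therefore the integer points of an explicit algebraic group. By (a), we can decide whether the first equation has a solution, and find one if it does. We can also compute generators for the stabilizer of $M$, which is again the group of integer points of an explicit algebraic group. The solutions form a coset of this stabilizer. So the values of $[G_0]-[G_1]$ form an explicit coset of a finitely generated subgroup of $\Kone(\cC)$, and we can decide whether this coset contains zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem~\ref{thm:main}]
Pointed systems are geometric. Replace them by normal forms, and combine Proposition~\ref{prop:rubin}, Theorem~\ref{thm:classification} and Proposition~\ref{prop:algorithm}.
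\end{proof}

We make no claim about the running time of the algorithm.

\section{The case of the Nekrashevych--R\"over groups}\label{sec:NR}

Throughout this section, $H\le\Sigma_d$ acts on an alphabet $\cA$ with $d\ge2$ letters, and it acts letter by letter on words. The group $V_d(H)$ is the FSS group on $\cA^\omega$ whose similarities are the maps $w\xi\mapsto w'h(\xi)$, for finite words $w,w'$ and $h\in H$. This structure is minimal. Its system has one vertex, with group $H$ and biset $\cA\times H$.

Let $M_1,\dots,M_s$ represent the conjugacy classes of the maximal point stabilizers of $H$. For $L\le H$, let $n(L)$ be the number of letters fixed by $L$. We use primes for a second group $H'\le\Sigma_{d'}$.

\begin{definition}\label{def:fusion}
The groups $H$ and $H'$ have \emph{the same weighted fusion} if $s=s'$ and, after reordering, there are isomorphisms $\alpha_i\colon M_i\to M_i'$ such that, for all $L\le M_i$:
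\begin{enumerate}
\item a homomorphism $\phi\colon L\to M_j$ is induced by conjugation in $H$ if and only if $\alpha_j\phi\alpha_i^{-1}$ is induced by conjugation in $H'$;
\item $n(L)=n'(\alpha_iL)$.
\end{enumerate}
\end{definition}

Taking $L=1$ shows that this implies $d=d'$. Recall that $\SK(\bz W)$ is the kernel of $\Kone(\bz W)\to\Kone(\bq W)$.

\begin{theorem}\label{thm:NR}
If $V_d(H)\cong V_{d'}(H')$, then $H$ and $H'$ have the same weighted fusion. The converse holds in each of the following cases:
\begin{enumerate}
\item $H$ and $H'$ are transitive;
\item $\SK\bigl(\bz[N_H(L)/LC_H(L)]\bigr)=0$ for every subgroup $L\le H$ that fixes a letter.
\end{enumerate}
In case \textup{(1)}, the groups are isomorphic if and only if there are an isomorphism $\alpha\colon M\to M'$ of point stabilizers and a bijection $\beta\colon H\to H'$ such that $\beta(m_1hm_2)=\alpha(m_1)\beta(h)\alpha(m_2)$ for all $m_1,m_2\in M$ and $h\in H$.
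\end{theorem}

\begin{proof}
\emph{A smaller system.} Choose a letter $a$ in each orbit of $H$, together with an index $j(a)$ such that $H_a\le M_{j(a)}$. Let $S$ be the row of bisets with $S_j=\coprod_{j(a)=j}H\times_{H_a}M_j$, and let $R$ be the column whose $i$th entry is the $(M_i,H)$-biset $H$. Then $SR=\cA\times H$. Put $P=RS$. This is a geometric system on $M_1,\dots,M_s$, and $R$ identifies each $\Omega_i$ with $\cA^\omega$. Each $M_i$ is one of the $H_a$, so $P\ge I$ and $P$ is normal. Let $P^\bullet=\mat1r0P$, where $r$ is the biset $M_1$ from $*$ to the first vertex. The pointed system of $V_d(H)$ is $\mat1r0S\mat100R$, so it is flow equivalent to $P^\bullet$.

The paths of $P$ are maps $\xi\mapsto wh(\xi)$, and all such maps lie in $\cP_P$. By Lemma~\ref{lem:paths}, a biset $[Q,\phi]$ from $(\Omega_i,L)$ to $(\Omega_j,L')$ is basic exactly when $\phi$ is induced by conjugation in $H$ and $Q$ is the stabilizer in $L$ of a word. The second condition means that $n(Q')<n(Q)$ whenever $Q<Q'\le L$. In particular, $W_u=N_H(L)/LC_H(L)$ for $u=(\Omega_i,L)$.

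For a cell $t=(\Omega_i,L)$, let $\Phi_L(u)$ be the group of morphisms $t\to u$, modulo the basic morphisms $[Q,\phi]$ with $Q\ne L$. This is an additive functor to free abelian groups. A non-zero morphism of $\cC_P$ is non-zero under some $\Phi_L$: take for $L$ a domain of largest order among the basic morphisms that occur in it. The product $[L,\phi]P$ is the restriction of $S$ to $L$, whatever $\phi$ is. Its constituents with domain $L$ correspond to the letters fixed by $L$. Hence
\begin{equation}\label{eq:rankone}
\text{all rows of $\Phi_L(P)$ are equal, and each has sum $n(L)$.}
\end{equation}
In particular, $\det\Phi_L(I-P)=1-n(L)$.

\emph{Necessity.} If the groups are isomorphic, then $P$ and $P'$ are flow equivalent in some $\cC_\cP$, by Proposition~\ref{prop:rubin} and Theorem~\ref{thm:flow}. Apply Proposition~\ref{prop:necessary}(1) in both directions. No $M_i$ is conjugate into a different $M_j$, and likewise for $H'$, so the vertices of $P$ and $P'$ are isomorphic in pairs. This defines the $\alpha_i$. The embeddings that witness these isomorphisms also witness $(\Omega_i,L)\cong(\Omega_i',\alpha_iL)$. Comparing the basic morphisms $[L,\phi]$ gives condition (1) of Definition~\ref{def:fusion}. The integer matrices $\Phi_L(I-P)$ and $\Phi_L(I-P')$ are chain homotopy equivalent, so their determinants agree up to sign. Since $n(L)$ and $n'(\alpha_iL)$ are at least $1$, this gives condition (2).

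\emph{Sufficiency.} Identify $M_i$ with $M_i'$ by $\alpha_i$. The description of the basic morphisms shows that this is a placement of $P'$ in $\cC_P$, and of $P'^\bullet$ in $\cC_{P^\bullet}$.

In case (1), $P$ is the $(M,M)$-biset $H$. The entries in column $[L,\phi]$ of $\Phi_L(P)$ equal $|C_H(L)|/|C_M(\phi L)|$. So $\Phi_L(P)$ and $\Phi_L(P')$ are proportional. They have the same row sums, so they are equal for all $L$. Thus $P=P'$, which says that $\beta$ exists. Conversely, $P=P'$ gives $P^\bullet=P'^\bullet$, so the groups are isomorphic.

In general, \eqref{eq:rankone} shows that $P'P=PP$ and $PP'=P'P'$. So $D=P'-P$ satisfies $DP=0$ and $D^2=0$, and therefore
\[
I-P'^\bullet=(I-D)(I-P^\bullet).
\]
Since $I-D$ is invertible, the two systems have the same ideal $\cR$, and $D$ lies in it. Thus $(I-D,I)$ is an equivalence that is the identity modulo $\cR$. By Theorem~\ref{thm:main}, the groups are isomorphic if $[I-D]=0$. Over $\bq$, we have $I-D=(I-D/m)^m$ for every $m$. The reduced norm embeds $\Kone(\bq W)$ in a product of multiplicative groups of number fields, where only the identity is divisible by every $m$. By Lemma~\ref{lem:K1}, the class $[I-D]$ lies in $\bigoplus_u\SK(\bz W_u)$. This group is zero in case (2).
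\end{proof}

\begin{example}
Case (2) of the theorem includes every abelian group $H$, and every $H$ that acts freely. In the free case the weighted fusion records only $d$, and we recover the theorem of \cite{BDJ} that $V_d(H)\cong V_d$.

The subgroups $\langle(12)\rangle$ and $\langle(12)(34)\rangle$ of $\Sigma_6$ give the same groups of germs, namely $1$, $\bz$, $\bz/2$ and $\bz/2\times\bz$. They fix four and two letters, respectively. So the corresponding groups $V_6(H)$ are not isomorphic.
\end{example}

\section{Some FSS groups are not braided diagram groups}\label{sec:diagram}

We refer to \cite{Far,FH} for braided diagram groups, and make the customary assumption that no defining relation has two identical sides. Farley \cite{Far} proved that a braided diagram group acts on a CAT(0) cubical complex. The vertices are the reduced diagrams with a given top label, up to permutation of the bottom contacts. The stabilizer of a vertex is therefore isomorphic to a group consisting of all label-preserving permutations of those contacts, which is a finite product of symmetric groups.

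\begin{proposition}
Let $H=\langle(123)\rangle\le\Sigma_4$. The FSS group $V_4(H)$ is not isomorphic to any braided diagram group.
\end{proposition}

\begin{proof}
An element of order $3$ in a braided diagram group stabilizes a cube. The cube has $2^n$ vertices, so the element fixes one of them. It thus lies in a product of symmetric groups, and is conjugate to its inverse.

Let $h\in V_4(H)$ apply $(123)$ to every letter. Its only fixed point is $444\cdots$, so an element that conjugates $h$ to $h^{-1}$ would fix this point. But the group of germs there is the abelian group $H\times\bz$, in which $h$ and $h^{-1}$ are distinct.
\end{proof}

\end{document}
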